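# Algebraic K-theory of generalized free products by a two-term resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Vogel's splitting theorems for the algebraic K-theory of tensor algebras, amalgamated free products and generalized Laurent extensions, in all degrees and under the original flatness hypotheses. It rests on one computation of Ext groups and one exact sequence of modules. We also show that the vanishing of Nil groups asserted with these theorems for regular coherent rings holds in degrees $\geq -1$ and fails in degree $-2$.

**Keywords:** Algebraic K-theory, Nil groups, amalgamated free products, regular coherent rings.

**Mathematics Subject Classification (2020):** 19D35, 19D50, 18G80.

## Introduction.

Every ring $A$, and every essentially small exact category, has a K-theory space $K$ and a nonconnective K-theory spectrum $\underline K$. The functor $\underline K$ does not take push-outs of rings to push-outs of spectra. Waldhausen [Wa] found that the defect is measured by nilpotent endomorphisms.

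Modules are right modules. A *left-flat bimodule* $(A,S)$ consists of a ring $A$ and an $A$-bimodule $S$ which is flat as a left module. A linear map $f:P\to P\otimes_AS$ has iterates $f^n:P\to P\otimes_AS^{\otimes n}$, given by $f^0=1$ and $f^{n+1}=(f^n\otimes1)f$. Let $\mathcal Nil(A,S)$ be the category of pairs $(P,f)$ with $P$ finitely generated projective and $f^n=0$ for some $n$. It is an idempotent complete exact category, exactness being tested on the modules $P$.

The functor $(P,f)\mapsto P$ has the section $P\mapsto(P,0)$. Its homotopy fibers in K-theory are a space $Nil(A,S)$ and a spectrum $\underline{Nil}(A,S)$, both functorial in $(A,S)$, and
$$\underline K(\mathcal Nil(A,S))\simeq\underline K(A)\times\underline{Nil}(A,S).$$

A ring homomorphism $C\to A$ is *pure* if it has a $C$-bimodule retraction. We write $\Sigma$ for the suspension of spectra. We prove the following three theorems of Vogel [V].

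**Theorem 1.** *For every left-flat bimodule $(A,S)$, the natural map from $Nil(A,S)$ to the 0-th space of $\underline{Nil}(A,S)$ is a homotopy equivalence, and the tensor algebra $R=T_A(S)$ has a natural decomposition*
$$\underline K(R)\simeq\underline K(A)\times\Sigma\,\underline{Nil}(A,S).$$

**Theorem 2.** *Let $\alpha:C\to A$ and $\beta:C\to B$ be pure homomorphisms making $A$ and $B$ flat left $C$-modules, and let $R=A*_CB$ be their push-out. Let $\underline K'(R)$ be the cofiber of*
$$(\alpha_*,-\beta_*):\underline K(C)\to\underline K(A)\times\underline K(B).$$
*Then, for some left-flat bimodule $(C\times C,S)$,*
$$\underline K(R)\simeq\underline K'(R)\times\Sigma\,\underline{Nil}(C\times C,S).$$

**Theorem 3.** *Let $\alpha,\beta:C\to A$ be pure homomorphisms, each making $A$ a flat left $C$-module. Let $R$ be obtained from $A$ by adjoining a unit $t$ subject to $\alpha(c)t=t\beta(c)$ for $c\in C$. Let $\underline K'(R)$ be the cofiber of $\alpha_*-\beta_*:\underline K(C)\to\underline K(A)$. Then, for some left-flat bimodule $(C\times C,S)$,*
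$$\underline K(R)\simeq\underline K'(R)\times\Sigma\,\underline{Nil}(C\times C,S).$$

The bimodules $S$ we obtain are those of [V].

Call a ring *regular coherent* if each finitely presented module has a finite resolution by finitely generated projective modules. In [V], theorem 1 ends with one more assertion: that $\underline{Nil}(A,S)$ is contractible for every regular coherent $A$. The argument for negative degrees [V, 2.14] assumes that $A[t]$ and $A[t,t^{-1}]$ are again regular coherent. The assertion is in fact false in this generality, and we replace it by the following.

**Theorem 4.** *Let $(A,S)$ be a left-flat bimodule.*

*(a) If $A$ is regular coherent, then $\pi_i\underline{Nil}(A,S)=0$ for $i\geq-1$. In particular the space $Nil(A,S)$ is contractible.*

*(b) If $A[\mathbf Z^n]$ is regular coherent for all $n\geq0$, for instance if $A$ is regular noetherian, then $\underline{Nil}(A,S)$ is contractible.*

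*(c) There is a regular coherent ring $A$ with $K_{-1}(A)=0$ and $K_{-1}(A[t])\neq0$. For this ring $\pi_{-2}\underline{Nil}(A,A)\neq0$.*

Part (c) applies to any definition of $\underline{Nil}$ for which the decomposition of theorem 1 holds.

The proofs in [Wa] and [V] use normal forms in $R$, categories of Mayer–Vietoris presentations, and a fibration theorem proved by hand for these categories. The simplest earlier proof we know of the decompositions in theorems 1 and 2 is due to Land and Tamme [LT], whose results hold more generally for ring spectra. Kirstein and Kremer [KK] build on it to treat twisted Laurent extensions. Land and Tamme glue the module categories of $A$ and $B$ and take a Verdier quotient. The work is then to recognize the two ends of the localization sequence:

- The quotient is identified with modules over a push-out of ring spectra, which is then shown to be discrete.
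- The kernel is identified with modules over a ring spectrum. This is shown to be a trivial square-zero extension, by comparison with the tensor algebra case, and is then related to nilpotent endomorphisms.

We use a localization sequence of the same kind. The first step is replaced by one short exact sequence (lemma 1.4), and the second by the homology of one two-term complex (lemma 1.3). Both are computations with ordinary modules. They need no ring spectra and no normal form theorem, and they give the exact category $\mathcal Nil$ directly. Only the amalgamated product has to be treated, since all three theorems reduce to it.

Several ingredients are borrowed. The description of $A*_CB$ by localization of a triangular matrix ring comes from Schofield [Sc], and its use in K-theory from Ranicki [R] and Neeman and Ranicki [NR]. The functor $\Phi$ below is a one-sided variant of a functor in [Wa] and [V]. Pairs like $(T,\theta)$ in lemma 1.4 appear in [V, 1.12]. Letting two rings act on a module of words is van der Waerden's method, used for rings by Cohn [C]. The reduction by $2\times2$ matrices is of the type used by Bergman [Be] and, for HNN extensions, by Ueda [U].

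The plan is as follows. Section 1 contains the two lemmas. In section 2 we deduce theorems 1, 2 and 3. Section 3 proves theorem 4.

## 1. The category $\mathcal M$ and its algebraic properties.

We work under the hypotheses of theorem 2, with $R=A*_CB$. Juxtaposition of modules means tensor product over $C$. Choose bimodule decompositions
$$A=C\oplus A',\qquad B=C\oplus B',$$
and put $S=A'B'$. All these bimodules are flat on the left.

**1.1 The category $\mathcal M$ and the functors $F_0$, $F_1$, $j$ and $\lambda$.**

Let $\mathcal M$ be the category of triples $M=(Y,Z,u)$, where $Y$ is an $A$-module, $Z$ is a $B$-module and $u:Y\to Z$ is $C$-linear. It is the category of modules over the ring
$$\Lambda=\begin{pmatrix}A&AB\\0&B\end{pmatrix}.$$
For a $C$-module $P$, put
$$F_0P=(PA,\ PAB,\ y\mapsto y\otimes1),\qquad F_1P=(0,\ PB,\ 0).$$
Then $\Lambda=F_0C\oplus F_1C$, and
$$\operatorname{Hom}(F_0P,M)=\operatorname{Hom}_C(P,Y),\qquad\operatorname{Hom}(F_1P,M)=\operatorname{Hom}_C(P,Z).\tag{1}$$

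An $R$-module is an abelian group with actions of $A$ and $B$ which agree on $C$. So $jN=(N,N,1)$ defines an exact, fully faithful functor from $R$-modules to $\mathcal M$. Its essential image consists of the triples with $u$ bijective.

The functor $j$ has the left adjoint $\lambda=-\otimes_\Lambda\binom RR$, where $\Lambda$ acts through the evident map $\Lambda\to M_2(R)$. By (1) we have $\lambda F_0P=\lambda F_1P=PR$. The derived functor $\mathbf L\lambda:D(\Lambda)\to D(R)$ is left adjoint to $j$.

**1.2 The functor $\Phi$.**

Let $P$ be any $C$-module and $f:P\to PS$ any linear map. Since $PA=P\oplus PA'$ and $PA'B=PS\oplus PA'$, we may define
$$\Phi(P,f)=(PA,\ PA'B,\ f\oplus1_{PA'}).$$
By flatness, $\Phi$ carries a sequence of pairs which is exact on the modules $P$ to an exact sequence.

Let $d_f:F_1P\to F_0P$ correspond under (1) to $p\mapsto p\otimes1\otimes1-f(p)$. Its second component is
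$$PB\to PAB=PB\oplus PA'B,\qquad p\otimes b\mapsto(p\otimes b,\,-f(p)b).$$
This map is injective, and $(p\otimes b,z)\mapsto f(p)b+z$ identifies its cokernel with $PA'B$. Hence there is a natural exact sequence
$$0\to F_1P\xrightarrow{\ d_f\ }F_0P\to\Phi(P,f)\to0.\tag{2}$$

Suppose $(P,f)\in\mathcal Nil(C,S)$. Then (2) is a resolution by finitely generated projective $\Lambda$-modules. We have $\lambda(d_f)=1-\hat f$, where $\hat f:PR\to PR$ is the $R$-linear extension of $P\to PS\to PR$ and $S\to R$ is multiplication. The restriction of $\hat f^{\,n}$ to $P$ factors through $f^n$. So $\hat f$ is nilpotent, $\lambda(d_f)$ is invertible, and $\mathbf L\lambda\,\Phi(P,f)=0$.

Let $\mathcal L\subset D(\Lambda)$ be the smallest triangulated subcategory closed under direct sums and containing $\Phi(\mathcal Nil(C,S))$. Then $\mathbf L\lambda$ vanishes on $\mathcal L$. By adjunction,
$$\operatorname{Hom}_{D(\Lambda)}(L,jN[n])=0\tag{3}$$
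for all $L\in\mathcal L$, all $R$-modules $N$ and all integers $n$.

**1.3 Lemma:** *For $x,y\in\mathcal Nil(C,S)$ and $n\geq0$, the functor $\Phi$ induces an isomorphism of Yoneda groups*
$$\operatorname{Ext}^n_{\mathcal Nil}(x,y)\xrightarrow{\ \sim\ }\operatorname{Ext}^n_\Lambda(\Phi x,\Phi y).$$

**Proof:** Write $x=(P,f)$ and $y=(Q,g)$. By (1) and (2), for any $M=(Y,Z,u)$ the groups $\operatorname{Ext}^*_\Lambda(\Phi x,M)$ are the cohomology of
$$\delta:\operatorname{Hom}_C(P,Y)\to\operatorname{Hom}_C(P,Z),\qquad\delta h=uh-\mu(h\otimes1)f,$$
where $\mu:YS\to Z$ is given by $\mu(v\otimes a\otimes b)=u(va)b$.

Take $M=\Phi y$, so that $Y=Q\oplus QA'$, $Z=QS\oplus QA'$ and $u=g\oplus1$. The map $\mu$ is the identity on $QS$. We therefore have a subcomplex
$$\operatorname{Hom}_C(P,Q)\to\operatorname{Hom}_C(P,QS),\qquad h\mapsto gh-(h\otimes1)f.\tag{4}$$
The quotient complex is the endomorphism $1-\nu$ of $\operatorname{Hom}_C(P,QA')$, where $\nu(h)=\rho(h\otimes1)f$ and $\rho:QA'S\to QA'$ is a component of $\mu$. By induction $\nu^k(h)$ factors through $f^k$. So $\nu$ is nilpotent and the quotient is acyclic. Thus (4) computes $\operatorname{Ext}^*_\Lambda(\Phi x,\Phi y)$.

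The kernel of (4) is $\operatorname{Hom}(x,y)$, which settles $n=0$.

Injectivity for $n=1$ follows, since a splitting of the image of an extension comes from a splitting in $\mathcal Nil(C,S)$. For surjectivity, let $c:P\to QS$ be given, and put
$$z=(Q\oplus P,k),\qquad k(q,p)=(gq+cp,\ fp).$$
If $g^r=0$ and $f^s=0$, then $k^{r+s}=0$. So $z$ is an extension of $x$ by $y$ in $\mathcal Nil(C,S)$. The inclusion $i:P\to Q\oplus P$ lifts $F_0P\to\Phi x$ to $\Phi z$, and $\delta i=ki-(i\otimes1)f=c$. Hence $c$ represents the extension $\Phi z$.

For $n\geq2$ the target is zero by (2). Every class in the source is a product of classes of degree one, so it suffices to show that $\xi\xi'=0$ for $\xi\in\operatorname{Ext}^1(w,y)$ and $\xi'\in\operatorname{Ext}^1(x,w)$. Represent $\xi$ by $0\to y\to z\xrightarrow{\pi}w\to0$. The map $\operatorname{Ext}^1(x,z)\to\operatorname{Ext}^1(x,w)$ is onto, by the case $n=1$ and the vanishing of $\operatorname{Ext}^2_\Lambda(\Phi x,\Phi y)$. So $\xi'=\pi\xi''$ for some $\xi''$, and $\xi\xi'=(\xi\pi)\xi''=0$. ∎

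Put $G=F_1C=(0,B,0)$. Let $\eta:G\to jR=j\lambda G$ be the unit of the adjunction. It sends $1\in B$ to $1\in R$.

**1.4 Lemma:** *The map $\eta$ is injective and its cokernel belongs to $\mathcal L$.*

**Proof:** Consider the $C$-module
$$T=B\oplus BS\oplus BS^2\oplus\cdots=B\oplus TS,$$
and let $\theta:T\to TS$ be the projection. We show that $\Phi(T,\theta)$ lies in $\mathcal L$, and then that it is the cokernel of $\eta$.

The union of an increasing sequence of complexes $M_n\in\mathcal L$ lies in $\mathcal L$, by the exact sequence $0\to\bigoplus M_n\to\bigoplus M_n\to\bigcup M_n\to0$. For any $C$-module $Q$, the exact functor $\Phi(-,0)$ turns a free resolution of $Q$ into a resolution of $\Phi(Q,0)$ by sums of copies of $\Phi(C,0)$. This resolution is the union of its skeleta, so $\Phi(Q,0)\in\mathcal L$.

Now $T$ is the union of the submodules $T_n=\bigoplus_{i<n}BS^i$, and $\theta(T_{n+1})\subset T_nS$. So $\Phi(T,\theta)$ has an exhaustive filtration with successive quotients $\Phi(BS^n,0)$. Therefore it lies in $\mathcal L$.

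Next, we have identifications of $C$-modules
$$TA=T\oplus TA'=B\oplus TS\oplus TA'=B\oplus TA'B.$$
The left side is an $A$-module and the right side is a $B$-module. Together they define an $R$-module $N$. The summand $B$ on the right gives a subobject $G$ of $jN$. The quotient is $(TA,TA'B,\theta\oplus1)$, so we have an exact sequence
$$0\to G\to jN\to\Phi(T,\theta)\to0.\tag{5}$$
By (3) and (5), for every $R$-module $N'$ the restriction map
$$\operatorname{Hom}_R(N,N')=\operatorname{Hom}(jN,jN')\to\operatorname{Hom}(G,jN')=N'$$
is bijective. Thus $N$ is the free $R$-module on $1\in B$, and the first map in (5) is $\eta$. ∎

## 2. Algebraic K-theory of the ring $R$.

**2.1 About nonconnective K-theory.**

Derived categories are taken with their usual enhancements, and $\operatorname{Perf}$ denotes perfect complexes. We use the following general facts. For the first three, see [S], [BGT] and [We, chapter V].

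- *Comparison.* For an exact category $\mathcal E$ one has $\underline K(\mathcal E)=\underline K(D^b\mathcal E)$. If $\mathcal E$ is idempotent complete, the 0-th space of this spectrum is naturally $K(\mathcal E)$. For a ring $A$, $\underline K(\operatorname{Perf}A)$ is the usual spectrum $\underline K(A)$.
- *Additivity.* An exact sequence $0\to F'\to F\to F''\to0$ of exact functors gives a natural homotopy $F_*\simeq F'_*+F''_*$. In particular, the inclusion of the diagonal in a triangular matrix ring induces an equivalence on $\underline K$.
- *Localization.* Let $\mathcal A\to\mathcal B\to\mathcal C$ be exact functors with zero composite. Suppose that $\mathcal A\to\mathcal B$ and $\mathcal B/\mathcal A\to\mathcal C$ are fully faithful, and that every object of $\mathcal C$ is a summand of an object in the image. Then $\underline K$ takes this sequence to a fibration.
- *Neeman's theorem* [N1, theorem 2.1]. Let $\mathcal N\subset\operatorname{Perf}\Lambda$ be a full triangulated subcategory, and let $\mathcal L$ be its closure in $D(\Lambda)$ under sums and triangles. Then $\operatorname{Perf}(\Lambda)/\mathcal N\to D(\Lambda)/\mathcal L$ is fully faithful.
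- *Yoneda groups* [P, A.7]. For $x,y\in\mathcal E$, the group $\operatorname{Hom}_{D^b\mathcal E}(x,y[n])$ is $\operatorname{Ext}^n_{\mathcal E}(x,y)$ if $n\geq0$, and is zero if $n<0$.

The next proposition is the analogue, for the exact category $\mathcal Nil$, of the decomposition in [LT].

**2.2 Proposition:** *In the situation of section 1, there is an equivalence*
$$\underline K(R)\simeq\underline K'(R)\times\Sigma\,\underline{Nil}(C,A'\otimes_CB').$$
*The inclusion of the first factor is induced by $A\to R$ and $B\to R$. The equivalence is natural for maps of diagrams $A\leftarrow C\to B$ which preserve the complements $A'$ and $B'$.*

**Proof:** We apply localization to
$$D^b(\mathcal Nil(C,S))\xrightarrow{\ \Phi\ }\operatorname{Perf}\Lambda\xrightarrow{\ \mathbf L\lambda\ }\operatorname{Perf}R.$$
The composite is zero by 1.2. By lemma 1.3, $\Phi$ is bijective on maps between shifts of objects of $\mathcal Nil(C,S)$. So it is fully faithful by the five lemma. Call its essential image $\mathcal N$.

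Using in turn Neeman's theorem, lemma 1.4, formula (3) and adjunction, we get
$$\begin{aligned}\operatorname{Hom}_{\operatorname{Perf}(\Lambda)/\mathcal N}(G,G[n])&\cong\operatorname{Hom}_{D(\Lambda)/\mathcal L}(G,G[n])\\&\cong\operatorname{Hom}_{D(\Lambda)/\mathcal L}(G,jR[n])\\&\cong\operatorname{Hom}_{D(\Lambda)}(G,jR[n])\\&\cong\operatorname{Hom}_{D(R)}(R,R[n]).\end{aligned}$$
Since $\eta$ is the unit of the adjunction, this composite is the map induced by $\mathbf L\lambda$.

By (2) for the pair $(C,0)$, the objects $F_0C$ and $G$ become isomorphic in $\operatorname{Perf}(\Lambda)/\mathcal N$. So $G$ generates this quotient under triangles and summands. Hence $\operatorname{Perf}(\Lambda)/\mathcal N\to\operatorname{Perf}R$ is fully faithful. Its image contains $R$, so every perfect complex is a summand of an object in the image.

We obtain a fibration
$$\underline K(C)\times\underline{Nil}(C,S)\xrightarrow{\ \Phi_*\ }\underline K(\Lambda)\simeq\underline K(A)\times\underline K(B)\longrightarrow\underline K(R).$$
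By (2) and additivity, $\Phi_*$ is the difference of the maps induced by $(P,f)\mapsto F_0P$ and $(P,f)\mapsto F_1P$. These functors do not depend on $f$. So $\Phi_*$ is the projection onto $\underline K(C)$ followed by $(\alpha_*,-\beta_*)$, and its cofiber is $\underline K'(R)\times\Sigma\,\underline{Nil}(C,S)$.

Naturality holds because $F_0$, $F_1$, $d_f$ and $\lambda$ commute with extension of scalars. ∎

**2.3 Reduction to the amalgamated case.**

We speak of case 1, 2 or 3 according to the theorem considered. In case 1 we write $C$ for the base ring, so that $R=T_C(S)$. In case 3, $R$ is a ring under $C$ by means of $\alpha$.

Put $C_2=C\times C$. In the three cases respectively, define a ring $V$ under $C_2$ by
$$V=\begin{pmatrix}C&0\\S&C\end{pmatrix},\qquad V=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad V=\begin{pmatrix}A&A\\A&A\end{pmatrix}.$$
The element $(c,c')$ is sent to $\operatorname{diag}(c,c')$ in case 1, and to $\operatorname{diag}(\alpha c,\beta c')$ otherwise. We also embed $C_2$ diagonally in $M_2(C)$.

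Both $C_2\to M_2(C)$ and $C_2\to V$ are pure and flat on the left. A complement $W$ for the first consists of the antidiagonal matrices. A complement $V'$ for the second consists of the off-diagonal entries together with complements of $C$ in the two diagonal entries.

**2.4 Lemma:** *In each case, $M_2(C)*_{C_2}V\cong M_2(R)$.*

**Proof:** The functor $Q\mapsto M_2(Q)$ is an equivalence from rings under $C$ to rings under $M_2(C)$. Fix $\gamma:C\to Q$. A homomorphism $V\to M_2(Q)$ under $C_2$ preserves the diagonal idempotents, and hence the positions of the entries.

In case 1, it amounts to a bimodule map $S\to Q$. In case 2, it amounts to two homomorphisms $A\to Q$ and $B\to Q$ under $C$.

In case 3, the entry $(1,1)$ gives a homomorphism $\varphi:A\to Q$, and the matrix unit $e_{21}$ is sent to $te_{21}$ for a unit $t$ of $Q$. The homomorphism is then $M_2(\varphi)$ conjugated by $\operatorname{diag}(1,t)$. It is under $C_2$ exactly when $\varphi\alpha(c)=\gamma(c)=t\,\varphi\beta(c)\,t^{-1}$ for all $c$.

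In each case these data are the same as a homomorphism $R\to Q$ under $C$. ∎

**2.5 Proofs of theorems 1, 2 and 3.**

The statement on 0-th spaces follows from comparison in 2.1. Apply proposition 2.2 to $M_2(C)\leftarrow C_2\to V$. By lemma 2.4 and Morita invariance,
$$\underline K(R)\simeq X\times\Sigma\,\underline{Nil}(C_2,\widehat S),\qquad\widehat S=W\otimes_{C_2}V',$$
where $X$ is the cofiber of
$$\underline K(C)\times\underline K(C)\to\underline K(C)\times\underline K(V),\qquad(x,y)\mapsto(x+y,\ -v_1x-v_2y),$$
and $v_i$ is induced by $P\mapsto P\otimes_Ce_{ii}V$. The fiber of the sum map is the antidiagonal copy of $\underline K(C)$. So $X$ is the cofiber of $v_1-v_2:\underline K(C)\to\underline K(V)$.

In case 1, $(v_1,v_2)$ identifies $\underline K(V)$ with $\underline K(C)\times\underline K(C)$. Hence $X\simeq\underline K(C)$, included in $\underline K(R)$ by $C\to R$. In case 2, $v_1-v_2=(\alpha_*,-\beta_*)$. In case 3, $v_1-v_2=\alpha_*-\beta_*$. So $X\simeq\underline K'(R)$ in these two cases.

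The left-flat bimodule $\widehat S$ is $V'$ with its rows exchanged. In the three cases it is
$$\begin{pmatrix}S&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&B'\\A'&0\end{pmatrix},\qquad\begin{pmatrix}{}_\beta A_\alpha&A''\\A'&{}_\alpha A_\beta\end{pmatrix}.$$
In the last matrix, subscripts indicate the actions of $C$, and $A'$, $A''$ are complements of $\alpha(C)$, $\beta(C)$. The last two matrices are the bimodules of [V, 1.4]. This proves theorems 2 and 3.

In case 1, $\mathcal Nil(C_2,\widehat S)=\mathcal Nil(C,S)\times\mathcal Nil(C,0)$, so $\underline{Nil}(C_2,\widehat S)\simeq\underline{Nil}(C,S)$. The rings and complements used depend functorially on $(C,S)$. This proves theorem 1. ∎

The proposition also gives theorem 4 of [V], without its hypothesis of flatness on the right. See [DKR] for an earlier result of this kind.

**2.6 Corollary:** *Let $S$ be an $(A,B)$-bimodule and $T$ a $(B,A)$-bimodule, both flat on the left. There are natural equivalences*
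$$\underline{Nil}(A,S\otimes_BT)\simeq\underline{Nil}(A\times B,S\oplus T)\simeq\underline{Nil}(B,T\otimes_AS).$$

**Proof:** Put $C=A\times B$. The ring $R=T_C(S\oplus T)$ is the push-out over $C$ of the triangular rings $C\oplus S$ and $C\oplus T$, which have the same K-theory as $C$. By proposition 2.2, the cofiber of $\underline K(C)\to\underline K(R)$ is $\Sigma\,\underline{Nil}(C,S\otimes_CT)\simeq\Sigma\,\underline{Nil}(A,S\otimes_BT)$. By theorem 1 it is also $\Sigma\,\underline{Nil}(C,S\oplus T)$. The second equivalence follows by symmetry. ∎

## 3. The functor $\underline{Nil}$ on regular coherent rings.

**3.1 Proof of theorem 4, (a) and (b).**

In degrees $\geq0$ we follow the argument of [Wa] by resolution and dévissage. Let $A$ be regular coherent. The finitely presented modules form an abelian category $\mathcal F$, closed under finitely generated submodules. Let $\mathcal F'$ be the category of pairs $(M,f)$ with $M\in\mathcal F$, $f:M\to M\otimes_AS$ linear, and $f^n=0$ for some $n$. It is abelian because $S$ is flat on the left.

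Take such a pair, with $f^n=0$, and put $M_i=\ker f^i$. Flatness gives $f(M_i)\subset M_{i-1}\otimes_AS$. Choose a finite generating set $E_n$ of $M$. By descending induction, choose finite sets $E_{i-1}\subset M_{i-1}$, with $E_0$ empty, and expressions
$$f(x)=\sum_{y\in E_{i-1}}y\otimes s_{xy}\qquad(x\in E_i).$$
The same formulas define a nilpotent map $g$ on the free module $P$ with basis $\coprod E_i$. We get an epimorphism $(P,g)\to(M,f)$. Repeating this on kernels gives a finite resolution by objects of $\mathcal Nil(A,S)$, since $M$ has finite projective dimension.

Moreover, the submodules generated by $E_1\cup\dots\cup E_i$ form a finite filtration of $(M,f)$ in $\mathcal F'$, and $f$ is zero on its successive quotients.

The subcategory $\mathcal Nil(A,S)\subset\mathcal F'$ is closed under extensions and kernels of epimorphisms. The resolution theorem, valid in all degrees [S], gives $\underline K(\mathcal Nil(A,S))\simeq\underline K(\mathcal F')$. Likewise $\underline K(A)\simeq\underline K(\mathcal F)$.

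By dévissage [Q], $M\mapsto(M,0)$ induces isomorphisms $K_i(\mathcal F)\cong K_i(\mathcal F')$ for $i\geq0$. Finally, $K_{-1}$ of a small abelian category is zero [S, theorem 6]. This proves (a), and shows that $K_{-1}(A)=0$.

For (b), Bass's fundamental theorem [We, III.4] makes $K_{1-n}(Q)$ a natural direct summand of $K_1(Q[\mathbf Z^n])$ for every ring $Q$. The ring $T_A(S)[\mathbf Z^n]$ is the tensor algebra of the left-flat bimodule $(A[\mathbf Z^n],S[\mathbf Z^n])$. By theorem 1, $\pi_{-n}\underline{Nil}(A,S)$ is therefore a summand of $\pi_0\underline{Nil}(A[\mathbf Z^n],S[\mathbf Z^n])$. This group is zero by (a). ∎

We turn to (c). Neeman [N2] showed that abelian categories can have nonzero negative K-groups, and Efimov [E] that dévissage can fail for them in negative degrees. Here we need such behaviour for the finitely presented modules over a regular coherent ring. We use Auslander's classical observation that finitely presented functors on an additive category with kernels have projective dimension at most two.

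As usual, $NK_i(Q)$ is the kernel of evaluation at zero, $K_i(Q[t])\to K_i(Q)$.

**3.2 Lemma:** *Let $e$ be an idempotent of a $\mathbf C$-algebra $\Gamma$ such that $\Gamma/\Gamma e\Gamma$ has finite dimension. Then $NK_{-1}(e\Gamma e)\to NK_{-1}(\Gamma)$ is injective.*

**Proof:** The functor $-\otimes_{e\Gamma e}e\Gamma$ embeds $\operatorname{Perf}(e\Gamma e)$ fully faithfully in $\operatorname{Perf}\Gamma$. By [D, section 3], the quotient is obtained by freely adjoining a contracting homotopy of the object $e\Gamma$. Up to summands, it is therefore the category of perfect modules over a differential graded algebra $\Delta$, concentrated in homological degrees $\geq0$, with $H_0\Delta=\Gamma/\Gamma e\Gamma$.

For such an algebra $K_0(\Delta)\cong K_0(H_0\Delta)$ [BGT, theorem 9.53]. Localization thus gives an exact sequence, natural in $(\Gamma,e)$,
$$K_0(\Gamma/\Gamma e\Gamma)\to K_{-1}(e\Gamma e)\to K_{-1}(\Gamma).$$
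So far we have not used the finiteness hypothesis. The sequence for $\Gamma$ is a retract of the one for $\Gamma[t]$, so it stays exact when $K$ is replaced by $NK$.

Finally, $NK_0$ vanishes on finite dimensional algebras, because $K_0$ is unchanged by nilpotent ideals and semisimple algebras are regular noetherian. ∎

**3.3 Proof of theorem 4, (c).**

Let $O=\mathbf C[x,y,z]/(x^4+y^4+z^4)$. This is the homogeneous coordinate ring of a smooth plane quartic $Y$. It has dimension two and is regular away from the origin. By [CHWW, theorem 2.1],
$$K_{-1}(O)\cong\bigoplus_{n\geq1}H^1(Y,\mathcal O_Y(n)).$$
This is nonzero, since $\mathcal O_Y(1)$ is the canonical bundle.

It follows that $NK_{-1}(O)\neq0$, by a standard argument. Send a homogeneous $a\in O$ to $at^{\deg a}\in O[t]$. At $t=1$ this homomorphism gives the identity, and at $t=0$ it factors through $\mathbf C$. If $NK_{-1}(O)$ were zero, the two evaluations would agree on $K_{-1}$, forcing $K_{-1}(O)=0$.

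*The ring $A$.* Let $(M_i)_{i\in I}$ represent the isomorphism classes of finitely generated $O$-modules which are locally free away from the origin, with $M_0=O$. This class of modules is closed under finite sums. It is also closed under kernels: over a regular local ring of dimension at most two, the kernel of a map between finitely generated free modules is free.

For a finite set $J\subset I$ containing $0$, let $e_J$ be the projection of $\bigoplus_{i\in I}M_i$ onto $M_J=\bigoplus_{i\in J}M_i$. Inside $\operatorname{End}_O(\bigoplus_{i\in I}M_i)$, put
$$A_J=\operatorname{End}_O(M_J)\times\mathbf C(1-e_J),\qquad A=\bigcup_JA_J.$$
So $A$ consists of the sums of a complex scalar and a finite matrix.

*The ring $A$ is regular coherent.* The functor $h(M)=\bigoplus_i\operatorname{Hom}_O(M_i,M)$, from $O$-modules to $A$-modules, is left exact. We have $h(M_J)=e_JA$, so each $h(M_i)$ is finitely generated projective.

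A linear map $A^m\to A^n$ is given by a matrix with entries in some $A_J$. It is therefore the direct sum of a map $h(\psi)$, with $\psi:M_J^m\to M_J^n$, and of a complex matrix acting on copies of $(1-e_J)A$. Its kernel is the sum of $h(\ker\psi)$ and finitely many copies of $(1-e_J)A$. Since $\ker\psi$ is isomorphic to some $M_i$, this kernel is finitely generated projective.

So every finitely presented $A$-module has a resolution of length at most two by finitely generated projective modules. By 3.1, $K_{-1}(A)=0$.

*The group $NK_{-1}(A)$ is nonzero.* Let $e$ be the projection onto $M_0$, so that $eA_Je=O$. Put $\Gamma=\operatorname{End}_O(M_J)$. At any prime other than the origin, $\Gamma$ becomes a matrix algebra and $e$ an idempotent of rank one, which generates the unit ideal. So $\Gamma/\Gamma e\Gamma$ is a finitely generated $O$-module supported at the origin. It has finite dimension, and so does $A_J/A_JeA_J=\Gamma/\Gamma e\Gamma\times\mathbf C$.

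By lemma 3.2, the compatible maps $NK_{-1}(O)\to NK_{-1}(A_J)$ are injective. Since K-groups commute with filtered colimits, $NK_{-1}(O)$ injects into $NK_{-1}(A)$. Hence $K_{-1}(A[t])\neq0$. As $A[t]=T_A(A)$, theorem 1 gives $\pi_{-2}\underline{Nil}(A,A)\neq0$. ∎

**Remark:** Theorem 6 of [V] contains the same vanishing assertion as a special case, so it needs a similar restriction. The regular coherent group rings in section 4 of [V] do satisfy the hypothesis of (b). There $k[G]$ is required to be regular coherent for every regular noetherian ring $k$, and $k[G][\mathbf Z^n]=k[\mathbf Z^n][G]$.
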